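\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{col}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title[The quadric ansatz and the Painlev\'e property]{The quadric ansatz in arbitrary dimension, the Painlev\'e property, and integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all non--degenerate equations $\p_a(b^{ab}(u)\p_b u)=0$ in $N\geq 3$ dimensions whose central quadric reduction has the Painlev\'e property. They are the three--dimensional equations integrable by hydrodynamic reductions, and the linearisable four--dimensional equations. For every equation in the class we describe all movable singularities which can be reached along smooth arcs. If $N\geq 5$ these are always algebraic branch points, whether or not the equation is integrable, and a criterion for integrability is recovered by including quadric cylinders. We also treat quadrics without a common centre. This leads to solutions of the non--integrable $(3+1)$--dimensional dispersionless KP equation in terms of Painlev\'e transcendents.
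\end{abstract}
\maketitle

\section{Introduction}
Let $\bb(u)$ be a symmetric $N\times N$ matrix, holomorphic and invertible for $u$ in a disc $\D\subset\C$, where $N=n+2\geq 3$. We consider the equation
\be\label{pde}
\frac{\p}{\p x^a}\Big(b^{ab}(u)\frac{\p u}{\p x^b}\Big)=0
\ee
for a function $u$ on an open set in $\C^N$. This class contains the $SU(\infty)$ Toda equation, as well as
\be\label{fdkp}
u_{xt}-(f(u)u_x)_x=u_{y_1y_1}+\dots+u_{y_ny_n},
\ee
which for $f=u^m$ is the $mn$--dispersionless Kadomtsev--Petviashvili ($mn$--dKP) equation \cite{MS11,SS16}. The central quadric ansatz \cite{T95,DT02}
\be\label{ansatz}
M_{ab}(u)x^ax^b=C,\qquad C=\mbox{const},
\ee
reduces (\ref{pde}) to a system of ODEs for the matrix $\bM(u)$.

The purpose of this paper is to decide, for every $\bb$ and every $N$, whether this system has the Painlev\'e property. Two partial answers are known. Ferapontov, Huard and Zhang \cite{FHZ} proved that for $N=3$ equation (\ref{pde}) is integrable by hydrodynamic reductions if and only if
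\be\label{fhz}
\bb''=(\ln\det\bb)'\,\bb'+\kappa\,\bb,\qquad '=\frac{d}{du},
\ee
for some function $\kappa(u)$. They found five non--linear normal forms and, extending \cite{T95,DT02}, reduced them to Painlev\'e I--VI (see \cite{HPK} for recent work on the dKP case). Dunajski and Plansangkate \cite[Theorem 3.3]{DP} applied the Painlev\'e test \cite{ARS} to the $mn$--dKP equation with $m,n\geq 1$, and showed that its reduction fails the test unless $m=n=1$.

Our main result is Theorem \ref{main} in \S\ref{sec_sing}: the Painlev\'e property holds exactly when $N=3$ and (\ref{fhz}) is satisfied, or $N=4$ and (\ref{pde}) is linearisable. This gives a converse to the result of \cite{FHZ}, and contains that of \cite{DP}. The proof does not rest on formal expansions, and it determines the movable singularities also when the property fails. They are generically logarithmic if $N\leq 4$, and algebraic for all $\bb$ if $N\geq 5$. Thus the branch points found in \cite{DP} for $n>2$ occur equally for the linear wave equation, and no logarithms are hidden at higher orders. In \S\ref{sec_int} we show that the ansatz does detect integrability in every dimension once quadric cylinders are included.

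We begin in \S\ref{sec_ansatz} by deriving the ODEs without assuming that the quadrics are central. A second family, consisting of paraboloids, then appears. It gives solutions of (\ref{fdkp}) with $f=u$, $n=2$ in terms of Painlev\'e I and II, although the central reduction of this equation lacks the Painlev\'e property.

\section{The quadric ansatz}\label{sec_ansatz}
All functions are holomorphic unless stated otherwise. The class (\ref{pde}) is preserved by affine changes of $x^a$, and by changes of $u$ under which $\bb\,du$ is invariant. We call (\ref{pde}) {\em linearisable} if $\bb$ can be made constant in this way, that is if $\bb'$ is proportional to $\bb$.

Let $u$ be defined by $F(x,u)=0$ with $F_u\neq 0$, and set $G=b^{ab}F_aF_b$. Substituting $u_a=-F_a/F_u$ shows that (\ref{pde}) is equivalent to
\be\label{implicit}
\p_u\Big(\frac{G}{F_u}\Big)=b^{ab}F_{ab}\qquad\mbox{on}\quad F=0.
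\ee
For the ansatz (\ref{ansatz}) this holds if $g\bM'=\bM\bb\bM$ and $2g'=\Tr(\bb\bM)$ for some function $g(u)$ \cite{DT02}. In terms of $\bN=-\bM^{-1}$ and $w=1/g$ these equations read
\be\label{ode}
\bN'=w\,\bb,\qquad 2\zeta w'=\Tr(\bb\operatorname{adj}\bN),\qquad \zeta w^2=\det\bN,
\ee
where $\zeta\neq 0$ is a constant. The first two equations form a polynomial system which preserves the third. Where $w\neq 0$ the second follows from the other two. We refer to (\ref{ode}) as the {\em quadric reduction} of (\ref{pde}).

\subsection{Non--central quadrics}
The study of harmonic functions constant on quadrics is classical \cite{Darboux,D03}. For general $\bb$ we have the following.

\begin{prop}\label{prop_quad}
Let a solution of (\ref{pde}) be defined by $F(x,u)=0$, where $F$ is a polynomial of degree two in $x$. Assume that the quadrics ${\mathcal Q}_u=\{F(\cdot,u)=0\}\subset\mathbb{CP}^N$ are non--singular, and that no subvariety of dimension $N-2$ lies in all of them. Then, after an affine change of coordinates, one of the following holds with a constant $C\neq 0$.
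\begin{itemize}
\item The quadrics are given by (\ref{ansatz}), where $\bN=-\bM^{-1}$ satisfies (\ref{ode}).
\item In coordinates $(\tilde x,z)\in\C^{N-1}\times\C$ the quadrics are the paraboloids
\be\label{parab}
(\tilde x-Cp)^T\widetilde\bN^{-1}(\tilde x-Cp)+2Cz-C^2\nu=0.
\ee
Here $(\widetilde\bN,w)$ satisfies (\ref{ode}) for the upper left block of $\bb$ of size $N-1$, and $(p^i)'=wb^{iN}$, $\nu'=wb^{NN}$.
\end{itemize}
Conversely, both constructions give solutions of (\ref{pde}) wherever $wF_u\neq 0$.
\end{prop}
\begin{proof}
In homogeneous coordinates $X=(x^1,\dots,x^N,x^0)$ write $F=X^T\cM(u)X$, with $u$ in a small disc. Set $\cB=\bb\oplus 0$, so that $G=4X^T\cM\cB\cM X$. The set ${\mathcal X}=\{(X,u): X\neq 0,\ F=0\}$ is a connected manifold. On the graph of the solution $F_u\neq 0$, because $F_a=-F_uu_a$ and ${\mathcal Q}_u$ is non--singular. By homogeneity and analytic continuation (\ref{implicit}) holds at every point of ${\mathcal X}$ where $F_u\neq 0$.

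We claim that $G/F_u$ is holomorphic on ${\mathcal X}$. Near any point of ${\mathcal X}$ we can write $F=h\hat F$, where $h\neq 0$, $\hat F=X^j-\phi(s,u)$ for some $j$, and $s$ denotes the other components of $X$. On ${\mathcal X}$ we have $G/F_u=h\psi$, where $\psi=\hat G/\hat F_u$ is a meromorphic function of $(s,u)$ alone. Equation (\ref{implicit}) for $\hat F$ shows that $\p_u\psi$ is holomorphic. Thus $\psi$ is the sum of a holomorphic function and a meromorphic function of $s$. If the latter had a polar hypersurface $P$, then $\phi_u$ would vanish for all $s\in P$ and all $u$. The graph of $\phi$ over $P$ would be independent of $u$, and would project to a set of dimension at least $N-2$ lying in all ${\mathcal Q}_u$. This proves the claim.

The function $G/F_u$ is homogeneous of degree zero, so it is constant on each compact connected manifold ${\mathcal Q}_u$. Therefore $G=4g(u)F_u+\mu(u)F$. The function $g$ has no zeros, as the quadratic forms $G$ and $F$ have ranks $N$ and $N+1$. Multiplying $F$ by $\exp\int\mu/(4g)\,du$, and redefining $g$, sets $\mu=0$. Then $g\cM'=\cM\cB\cM$, and (\ref{implicit}) gives $2g'=\Tr(\cB\cM)$. With $\cN=-\cM^{-1}$ and $w=1/g$ these two equations are equivalent to
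\[
\cN'=w\cB,\qquad w^{-2}\det\cN=\mbox{const}.
\]
In particular the last column of $\cN$ is constant and non--zero. If its last entry is non--zero, we remove its other entries by a translation. Otherwise we normalise it by a linear map. This gives, respectively,
\[
\cN=\begin{pmatrix}\bN&0\\0&C^{-1}\end{pmatrix}\qquad\mbox{or}\qquad
\cN=\begin{pmatrix}\widetilde\bN&p&0\\p^T&\nu&C^{-1}\\0&C^{-1}&0\end{pmatrix},
\]
with determinants $C^{-1}\det\bN$ and $-C^{-2}\det\widetilde\bN$. The equation $X^T\cN^{-1}X=0$ with $x^0=1$ is now (\ref{ansatz}) or (\ref{parab}). Conversely, for these matrices $G/F_u=4g$ and $2g'=\Tr(\cB\cM)$, so (\ref{implicit}) holds.
\end{proof}

The assumption on common subvarieties cannot be dropped, even for central quadrics. The function $u$ defined by $ut^2+2xt+n^{-1}\sum y_i^2=C$ solves (\ref{fdkp}) with $f=u$. Here $\bM$ is invertible and $\bM'$ has rank one, so $g\bM'\neq\bM\bb\bM$. The statement in \cite[\S 2]{DP} that all solutions of the form (\ref{ansatz}) come from (\ref{ode}) therefore needs a proviso of this kind.

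\subsection{Painlev\'e transcendents in $3+1$ dimensions}
Take $f=u$ and $n=2$ in (\ref{fdkp}), and put $\tilde x=(x,y_1,t)$, $z=y_2$ in (\ref{parab}). The system for $\widetilde\bN$ is then the quadric reduction of the dKP equation in $2+1$ dimensions, which is solved by Painlev\'e II, Painlev\'e I or quadratures \cite{DT02}. No further integration is needed, as we can take $p=0$ and $\nu=\widetilde N^{22}$.

For example, let $q(u)$ satisfy Painlev\'e I in the form $q''=6q^2+2u$. Then
\[
\widetilde\bN=\begin{pmatrix}2q^3-\frac12(q')^2&0&q\\0&-2q&1\\q&1&0\end{pmatrix},\qquad w=2q',\qquad\zeta=\frac18
\]
solves (\ref{ode}), and (\ref{parab}) becomes
\be\label{kz}
(x-qy_1-2q^2t)^2=(q')^2\big(ty_1+qt^2+Cy_2+C^2q\big).
\ee
This defines a solution of $u_{xt}-(uu_x)_x=u_{y_1y_1}+u_{y_2y_2}$. If $C\neq 0$ its generic level set is a non--singular quadric, so the solution is not invariant under any translation. The known solution in $2+1$ dimensions \cite{DT02,HPK} has a constant in place of $Cy_2+C^2q$.

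\section{Movable singularities}\label{sec_sing}
As $N\geq 3$, a constant rescaling of $(\bN,w)$ sets $\zeta=1$. We say that (\ref{ode}) has the {\em Painlev\'e property} if every local solution extends to a meromorphic function on $\D$. The singularities will be governed by the following matrix, taken modulo multiples of $\bb(u)$:
\be\label{Omega}
\Omega(u)=\begin{cases}\bb''-(\ln\det\bb)'\,\bb'&\mbox{if } N=3,\\ \bb'&\mbox{if } N=4,\\ 0&\mbox{if } N\geq 5.\end{cases}
\ee
A change of $u$ multiplies $\Omega$ by a non--vanishing function. Let $k$ be the denominator of $2/n$, so that $k=n$ for odd $n$, and $k=n/2$ for even $n$.

We shall construct an approximate first integral near the singularities, and show that it stays bounded. This strategy goes back to Painlev\'e. It was developed for second order equations with algebraic branch points by Shimomura \cite{S08}, who also constructed logarithmic solutions by successive approximations, and by Filipuk and Halburd \cite{FH}. We replace the deformation of paths used in that approach by a cut--off function. Related uses of auxiliary functions appear in \cite{DJ,KeF}.

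\subsection{Separating the trace}
Fix $u_*\in\D$. Change $u$ so that $\det\bb=1$ near a small closed disc $\D_*$ centred at $u_*$. Call a symmetric matrix $\bfe$ {\em trace--free} if $\Tr(\bb^{-1}\bfe)=0$; in particular $\bb'$ is trace--free. The linear equation
\[
\bfe'=-\lambda(\bfe)\,\bb,\qquad \lambda(\bfe)=\frac1N\Tr\big((\bb^{-1})'\bfe\big)
\]
preserves $\Tr(\bb^{-1}\bfe)$. It therefore has solutions $\bfe_1,\dots,\bfe_d$, where $d=N(N+1)/2-1$, which form a basis of the trace--free matrices for each $u$. Set $\lambda_\alpha=\lambda(\bfe_\alpha)$, and write
\[
\bN=Z\,\bb+\theta\cdot\bfe,\qquad \bb'=\beta\cdot\bfe,
\]
where $\theta,\beta\in\C^d$ and $\theta\cdot\bfe=\sum\theta^\alpha\bfe_\alpha$. The first and the last equation in (\ref{ode}) become
\be\label{split}
Z'=w+\lambda\cdot\theta,\qquad \theta'=-Z\beta,\qquad w^2=Z^N\det\big({\bf 1}+Z^{-1}\bb^{-1}\theta\cdot\bfe\big).
\ee
Since $\bb''=\beta'\cdot\bfe-(\lambda\cdot\beta)\bb$, the zeros of $\Omega$ are those of $\beta'$ if $n=1$, and those of $\beta$ if $n=2$.

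Let $R=(1+|\theta|^2)^{1/2}$, and consider the region
\[
{\mathcal R}=\{u\in\D_*,\ |Z|>LR\},
\]
where $L\geq 3$ is a large constant. As $\theta\cdot\bfe$ is trace--free, the determinant in (\ref{split}) has a holomorphic square root $J=1+O(|\theta|^2/|Z|^2)$ in ${\mathcal R}$. Define
\[
\rho=\frac wJ,\qquad \xi=-\frac{2Z}{n\rho},\qquad D=J+\frac{\lambda\cdot\theta}{\rho}.
\]
Then $\rho^2=Z^N$ and $Z^n\xi^2=4/n^2$. Along solutions
\be\label{xi}
Z'=\rho D,\qquad \xi'=D.
\ee
We write $K$ for positive constants which do not depend on the point of ${\mathcal R}$. Using $|\rho|\geq|Z|^{3/2}$ we find
\be\label{Dest}
|Z|\,|D-1|\leq K\Big(\frac{|\theta|^2}{|Z|}+\frac{|\theta|}{|Z|^{1/2}}\Big).
\ee
We fix $L$ so large that $|D-1|\leq 1/4$ in ${\mathcal R}$.

\subsection{An approximate first integral}
Once a continuous branch of $\ln\xi$ is chosen, $Z=A\xi^{-2/n}$ for a constant $A$ with $A^n=4/n^2$. Set $Z_0=Z$, and choose primitives with $dZ_j/d\xi=Z_{j-1}$ as follows.

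\smallskip\noindent{\bf Case I.} If $n=1$, then $Z=4\xi^{-2}$, and
\[
Z_1=-4\xi^{-1},\qquad Z_2=-4\ln\xi,\qquad Z_3=-4\xi(\ln\xi-1).
\]
{\bf Case II.} If $n=2$, then $Z=A\xi^{-1}$ with $A=\pm1$, and
\[
Z_1=A\ln\xi,\qquad Z_2=A\xi(\ln\xi-1),\qquad Z_3=\tfrac14A\xi^2(2\ln\xi-3).
\]
{\bf Case III.} If $n\geq 3$, then $Z_j=\xi Z_{j-1}/(j-2/n)$ for $j=1,2,3$.

\smallskip
In all cases define
\[
\Gamma=Z_1\beta-Z_2\beta'+Z_3\beta'',\qquad \Lambda=Z\beta-Z_1\beta'+Z_2\beta'',\qquad W=\theta+\Gamma.
\]
Equations (\ref{split}) and (\ref{xi}) give
\be\label{Wprime}
W'=(D-1)\Lambda+Z_3\beta'''.
\ee
Suppose that $|\arg\xi|<\Theta$, and allow $K$ to depend on $\Theta$. As $|\xi|=(2/n)|Z|^{-n/2}$ and $|Z|\geq 3$, inspection of the three cases shows that in ${\mathcal R}$
\be\label{Gest}
|\Gamma|\leq K|Z|^{1/2},\qquad |\Gamma|\leq K|Z|^{1-n/2}\ln|Z|,\qquad |\Lambda|\leq K|Z|,\qquad |Z_3\beta'''|\leq K.
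\ee
If $\Omega\equiv 0$, then every term containing $\ln\xi$ has zero coefficient. In this case we allow $\Theta=\infty$, here and below.

The first estimate in (\ref{Gest}) implies $|\theta|\leq|W|+K|Z|^{1/2}$. Together with $|\theta|\leq|Z|$ this gives
\[
\frac{|\theta|}{|Z|^{1/2}}\leq|W|+K,\qquad \frac{|\theta|^2}{|Z|}\leq|W|+K\frac{|\theta|}{|Z|^{1/2}}.
\]
Therefore, by (\ref{Dest}), (\ref{Wprime}) and (\ref{Gest}),
\be\label{key}
|Z|\,|D-1|+|(D-1)\Lambda+Z_3\beta'''|\leq K(1+|W|)\qquad\mbox{in }{\mathcal R}.
\ee

\subsection{Local solutions}
With $\xi$ as the independent variable the system becomes
\be\label{xisys}
\frac{du}{d\xi}=\frac1D,\qquad \frac{dW}{d\xi}=\frac{(D-1)\Lambda+Z_3\beta'''}{D},
\ee
where $Z=A\xi^{-2/n}$, $\rho=-2Z/(n\xi)$ and $\theta=W-\Gamma$. Conversely, a solution of (\ref{xisys}) in ${\mathcal R}$ gives a solution of (\ref{ode}) with $w=\rho J\neq0$. Let $\Sigma=\{0<|\xi|<r,\ |\arg\xi|<\Theta\}$ be a sector on the Riemann surface of the logarithm.

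\begin{prop}\label{prop_local}
Let $A^n=4/n^2$ and $W_*\in\C^d$. For each $\Theta$, and sufficiently small $r$, the system (\ref{xisys}) has a unique solution $S(A,W_*)$ in $\Sigma$ such that $(u,W)\rightarrow(u_*,W_*)$ as $\xi\rightarrow0$. Uniqueness also holds along any rectifiable curve in $\Sigma$ tending to $0$. As a function of $u$ this solution satisfies
\be\label{leading}
\bN=A(u-u_*)^{-2/n}\big(\bb(u_*)+o(1)\big).
\ee
If $\Omega(u_*)=0$, then $(\bN,w)$ is meromorphic in $(u-u_*)^{1/k}$, and has exactly $k$ branches around $u_*$. If $\Omega(u_*)\neq0$, then it has infinitely many branches around $u_*$.
\end{prop}
\begin{proof}
Let $u\in\D_*$ and $|W-W_*|\leq1$. Then $|\theta|\leq K|Z|^{1/2}$, so for small $r$ we remain in ${\mathcal R}$. By (\ref{key}) the right hand sides of (\ref{xisys}) are bounded and holomorphic. By the Cauchy estimates they are Lipschitz in $(u,W)$ near $(u_*,W_*)$, uniformly in $\xi\in\Sigma$. After reducing $r$, Picard iteration with integrals taken along rays from $\xi=0$ converges to a holomorphic solution. Gronwall's inequality gives both uniqueness statements.

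By (\ref{key}) we have $du/d\xi=1+O(|\xi|^{2/n})$. The map $\ln\xi\mapsto\ln(u-u_*)$ is defined on a half--strip, and differs from the identity by a function which tends to zero together with its derivative. For small $r$ it is therefore injective, and its image contains the far end of any narrower half--strip. Thus the solution is a holomorphic function of $u$ near $u_*$, in sectors of arbitrary opening. The bound on $\theta$ gives (\ref{leading}). This function of $u$ determines $\xi$, the branch of $\ln\xi$ with $\ln\xi-\ln(u-u_*)\rightarrow 0$, and hence $W_*$.

Now continue the solution $k$ times around $u_*$. This adds $2\pi ik$ to $\ln\xi$. The values of $Z$ and $\rho$, and the equations for $(u,\theta)$, are unchanged, while $\Gamma$ changes by $\delta+O(\xi)$, where
\[
\delta=8\pi i\,\beta'(u_*)\quad(n=1),\qquad \delta=2\pi iA\,\beta(u_*)\quad(n=2),\qquad\delta=0\quad(n\geq3).
\]
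By uniqueness the continued solution is $S(A,W_*-\delta)$. If $\Omega(u_*)\neq0$, then $\delta\neq0$, and the branches $S(A,W_*-j\delta)$, $j\in\mathbb Z$, are all different.

If $\Omega(u_*)=0$, then $\delta=0$. Thus $u$, $\bN$ and $w$ are single--valued functions of $s=\xi^{1/k}$ in a punctured disc. They have at most power growth, so are meromorphic at $s=0$. As $u-u_*=s^k(1+o(1))$, we can replace $s$ by $(u-u_*)^{1/k}$. The exponent in (\ref{leading}) shows that the $k$ branches are distinct.
\end{proof}

We call the singularity {\em algebraic} if $\Omega(u_*)=0$, and {\em logarithmic} otherwise.

\subsection{Continuation along paths}
We next show that no other singularities can be reached.

\begin{prop}\label{prop_global}
Let $\gamma:[0,\ell]\rightarrow\D$ be a rectifiable path parametrised by arc length $\sigma$, with $\gamma(\ell)=u_*$. If $\Omega\not\equiv0$, assume also that $\gamma$ is $C^1$. A solution of (\ref{ode}) which continues holomorphically along $\gamma$ for $\sigma<\ell$ either extends holomorphically to $\sigma=\ell$, or coincides near the end of the path with some $S(A,W_*)$.
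\end{prop}
\begin{proof}
A dot denotes $d/d\sigma$. After shortening the path we can assume that it lies in $\D_*$ and, if $\Omega\not\equiv0$, that $|\dot\gamma-\dot\gamma(\ell)|\leq1/4$.

Consider a maximal interval on which the solution is in ${\mathcal R}$. If $\Omega\not\equiv 0$, then $\dot\xi=D\dot\gamma$ and $|D-1|\leq1/4$ imply that $\operatorname{Re}(\xi/\dot\gamma(\ell))$ is strictly increasing. It vanishes at most once, so $\arg\xi$ varies by at most $2\pi$. On each such interval we can thus choose a continuous branch of $\ln\xi$ with $|\arg\xi|<4\pi$. If $\Omega\equiv0$, any continuous branch will do. In both cases (\ref{Gest}) and (\ref{key}) hold with the same constants on all these intervals.

Let $\chi:[0,\infty)\rightarrow[0,1]$ be a smooth function, equal to $0$ on $[0,2L]$ and to $1$ on $[3L,\infty)$. Define
\[
V=\theta+\chi(|Z|/R)\,\Gamma,\qquad H=3+|V|,
\]
with $V=\theta$ outside ${\mathcal R}$. These functions are locally Lipschitz on $[0,\ell)$. We claim that almost everywhere
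\be\label{osgood}
|\dot V|\leq KH\ln H.
\ee
If $|Z|>3LR$, then $V=W$, and (\ref{osgood}) follows from (\ref{Wprime}) and (\ref{key}).

Suppose that $|Z|\leq3LR$. Then (\ref{Gest}) gives $R\leq1+|V|+KR^{1/2}$, so $R\leq KH$. Moreover $|\dot\theta|=|Z\beta|\leq KR$, which settles the case $|Z|<2LR$. In the remaining range $2LR\leq|Z|\leq3LR$ we have $|\dot Z|=|\rho D|\leq KR^{1+n/2}$ and $|\dot R|\leq KR$. Using also (\ref{Wprime}) and (\ref{Gest}) we obtain
\[
\Big|\frac{d}{d\sigma}\chi(|Z|/R)\Big|\leq KR^{n/2},\qquad |\Gamma|\leq KR^{1-n/2}\ln(3R),\qquad|\dot\Gamma|\leq KR.
\]
Therefore $|\dot V|\leq KR\ln(3R)$, which proves (\ref{osgood}).

It follows that $\ln\ln H$ is Lipschitz on $[0,\ell)$. Thus $V$ is bounded, and $|\theta|\leq K(1+|Z|^{1/2})$ along the whole path.

If $|Z|$ does not tend to infinity, then $Z$, and so $\theta$, $\bN$ and $w$, are bounded along some sequence $\sigma_j\rightarrow\ell$. Cauchy's existence theorem for the polynomial system (\ref{ode}) shows that the solution is holomorphic in discs of a fixed radius centred at $\gamma(\sigma_j)$. For large $j$ such a disc contains the rest of the path.

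If $|Z|\rightarrow\infty$, then $|Z|/R\rightarrow\infty$, so eventually $W=V$. By (\ref{key}) $W'$ is bounded, and $W$ has a limit $W_*$. The curve $\xi(\sigma)$ is rectifiable, tends to $0$, and eventually lies in $\Sigma$. The uniqueness in Proposition \ref{prop_local} identifies the solution with $S(A,W_*)$.
\end{proof}

\subsection{The Painlev\'e property}
An algebraic branch point can sometimes be removed by a substitution such as $Z\rightarrow Z^k$. The next result shows that for $N\geq5$ the branching is not of this kind. Its proof uses Painlev\'e's method of a small parameter.

\begin{prop}\label{prop_many}
Let $N\geq5$. For every $j$, and every disc $\D'\subset\D$, some solution of (\ref{ode}) has at least $j$ distinct branches obtained by continuation along loops in $\D'$.
\end{prop}
\begin{proof}
Take $u_*\in\D'$. By a linear change of coordinates with determinant $\pm1$ we can assume that $\bb(u_*)={\bf 1}$. The substitution
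\[
u=u_*+\epsilon^n\tau,\qquad\bN\rightarrow\epsilon^{-2}\bN,\qquad w\rightarrow\epsilon^{-N}w
\]
gives the system (\ref{ode}) in the variable $\tau$, with $\bb$ replaced by $\bb(u_*+\epsilon^n\tau)$. Let $c=2^{1/(N-4)}$. For $\epsilon=0$ there is a solution
\[
\bN=\operatorname{diag}(z-1,z-1,z-c,z-c,z,\dots,z),\qquad w=\frac{dz}{d\tau}=(z-1)(z-c)z^{(N-4)/2},
\]
with $z(0)=3$. In the half--plane $\operatorname{Re}z>0$ the one--form $d\tau=dz/w$ has residues $1/(1-c)$ and $1/(\sqrt2(c-1))$. Their ratio is real and irrational, so the periods of $d\tau$ are dense in $i\mathbb R$.

Choose $j$ loops in this half--plane, based at $z=3$, with distinct and sufficiently small periods $\omega_1,\dots,\omega_j$. Follow the $l$th loop by a short arc from $z=3$ on which $\int d\tau=-\omega_l$. The images of these paths in the $\tau$--plane are closed loops, and they lead to $j$ distinct values of $z$ at $\tau=0$. By continuous dependence on parameters the same loops give distinct branches for small $\epsilon\neq0$. For small $\epsilon$ the corresponding loops in the $u$--plane lie in $\D'$.
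\end{proof}

Let ${\mathcal L}$ be the linear span of the matrices $\bb(u)$, $u\in\D$. The class of $\bN$ modulo ${\mathcal L}$ is constant along solutions. Fixing it gives a system of lower order, which we call a {\em member} of the quadric reduction.

\begin{theo}\label{main}
The quadric reduction of (\ref{pde}) has the Painlev\'e property if and only if
\begin{itemize}
\item $N=3$ and $\bb$ satisfies the integrability condition (\ref{fhz}), or
\item $N=4$ and (\ref{pde}) is linearisable.
\end{itemize}
In all other cases every member has movable branch points. Moreover, for every $j$ and every disc in $\D$, a non--empty open set of initial data gives solutions with at least $j$ branches over that disc. The singularities are as follows.
\begin{enumerate}
\item If $N=3$ or $4$, then a singularity $u_*$ reached along a regular $C^1$ arc is a pole if $\Omega(u_*)=0$, and is logarithmic if $\Omega(u_*)\neq0$.
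\item If $N\geq5$, then for every $\bb$ each singularity reached along a rectifiable path is an algebraic branch point with exactly $k$ branches.
\end{enumerate}
\end{theo}
\begin{proof}
Statements (1) and (2) follow from Propositions \ref{prop_local} and \ref{prop_global}, as $k=1$ precisely when $N\leq4$.

The two listed cases are those with $N\leq4$ and $\Omega\equiv0$. Assume this, and continue a local solution meromorphically along a segment. Suppose that there is a first point $u_*\in\D$ where this fails. The poles before $u_*$ can accumulate only at $u_*$, and avoiding them by small disjoint semicircles gives a rectifiable path. By Propositions \ref{prop_local} and \ref{prop_global} the solution is meromorphic at $u_*$, which is a contradiction. As $\D$ is convex, the solution extends meromorphically to $\D$.

In all other cases either $k>1$, or $\Omega(u_*)\neq0$ outside a discrete set. The solutions $S(A,W_*)$ are then branched at $u_*$. The matrices $\beta\cdot\bfe$, $\beta'\cdot\bfe$ and $\beta''\cdot\bfe$ lie in ${\mathcal L}$, because $\bb'=\beta\cdot\bfe$ and each $\bfe_\alpha'$ is proportional to $\bb$. Hence $\bN\equiv W\cdot\bfe$ modulo ${\mathcal L}$, and the class of $S(A,W_*)$ is that of $W_*\cdot\bfe(u_*)$. Every class is of this form, so every member contains branched solutions.

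Finally, a solution with at least $j$ branches over a given disc exists by Proposition \ref{prop_local} if $N\leq4$, and by Proposition \ref{prop_many} if $N\geq5$. This property involves continuation along finitely many compact loops, so it is open in the initial data.
\end{proof}

In particular no finite algebraic change of the unknowns, with coefficients meromorphic in $u$, can restore the Painlev\'e property, since it would bound the number of branches of the general solution.

\section{Integrability}\label{sec_int}
A travelling wave reduction of (\ref{pde}) is obtained by letting $u$ depend only on the linear forms in a subspace $E\subset(\C^N)^*$. It is again of the form (\ref{pde}), with $\bb$ replaced by its restriction $\bb|_E$. We call it non--degenerate if $\det\bb|_E\not\equiv0$, and we then work on discs where this determinant has no zeros. Its central quadrics are quadric cylinders in $\C^N$. Integrability of the three--dimensional travelling wave reductions is a standard necessary condition for integrability in higher dimensions \cite{FKK}.

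\begin{theo}\label{theo_int}
For every $N\geq3$ the following are equivalent.
\begin{enumerate}
\item No non--degenerate travelling wave reduction with $3\leq\dim E\leq N$ has a quadric reduction with a logarithmic singularity.
\item The quadric reduction of every non--degenerate three--dimensional travelling wave reduction has the Painlev\'e property.
\item Every non--degenerate three--dimensional travelling wave reduction is integrable by hydrodynamic reductions.
\item Equation (\ref{pde}) is linearisable, or $N=3$ and (\ref{fhz}) holds.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{prop_local}, (1) says that $\Omega\equiv0$ for all the reductions in question. Thus (4) implies (1). Theorem \ref{main} shows that (1) implies (2) and, together with \cite[Theorem 1]{FHZ}, that (2) and (3) both say that each $\bb|_E$ with $\dim E=3$ satisfies (\ref{fhz}). It remains to deduce linearisability from this if $N\geq4$.

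Suppose that $\bb'$ is not proportional to $\bb$ at some $u_0$, and evaluate all matrices there. There is a covector $p$ with $\bb(p,p)=0$ and $\bb'(p,p)\neq0$. Choose a null covector $p_0$ with $\bb(p,p_0)=1$, and orthonormal covectors $v_1,v_2$ orthogonal to $p$ and $p_0$. For $s\in\C$ set
\[
p_s=p_0+sv_2-\tfrac12s^2p,\qquad E_s=\operatorname{span}\{p,p_s,v_1\}.
\]
Then $p_s$ is null, $\bb(p,p_s)=1$, and $\bb|_{E_s}$ is non--degenerate. Condition (\ref{fhz}) for $E_s$, evaluated on $(p,p)$, reads
\[
\bb''(p,p)=\big(2\bb'(p,p_s)+\bb'(v_1,v_1)\big)\,\bb'(p,p).
\]
The left hand side does not depend on $s$, while the coefficient of $s^2$ on the right is $-\bb'(p,p)^2\neq0$. This is a contradiction.
\end{proof}

For $N=3$ condition (\ref{fhz}) is also equivalent to the conformal structure defined by $\bb$ being Einstein--Weyl on every solution, with the one--form given in \cite[\S3]{FK}. The Painlev\'e property of one system of ODEs therefore characterises this geometry within the class (\ref{pde}).

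We now return to the generalised dKP equation.

\begin{col}\label{col_dkp}
Let $f$ be any non--constant holomorphic function, and let $n\geq1$. The quadric reduction of (\ref{fdkp}) has the Painlev\'e property if and only if $n=1$ and $f''\equiv0$, and the conditions of Theorem \ref{theo_int} hold only in this case. Logarithmic singularities occur at $u_*$ exactly when $n=1$ and $f''(u_*)\neq0$, or $n=2$ and $f'(u_*)\neq0$.
\end{col}
\begin{proof}
Here $\det\bb$ is constant, and the only non--constant entry of $\bb$ is $b^{xx}=-f$. The matrices $\bb'$ and $\bb''$ have rank at most one, so they are proportional to $\bb$ only where they vanish. Now apply Proposition \ref{prop_local} and Theorems \ref{main} and \ref{theo_int}.
\end{proof}

The second order ODEs in Cases II and III of \cite{DP} describe members of this reduction with $f=u^m$. In these cases $(\bN,w)$ is rational in the scalar unknown and its derivative, so this unknown is branched whenever $(\bN,w)$ is. Thus \cite[Theorem 3.3]{DP} is a special case of Theorem \ref{main}.

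\section{Conclusions}
In three dimensions the Painlev\'e property of the quadric reduction is equivalent to integrability of (\ref{pde}), and in four dimensions to its linearisability. In five or more dimensions the reduction never has the Painlev\'e property, but always has the quasi--Painlev\'e property along rectifiable curves in the sense of \cite{S08}. Its singularities then have the same type as those of the inverse of the hyper--elliptic integral which solves the linear case \cite{D03}, and the obstruction to integrability is carried by quadric cylinders.

Some questions remain. We have not considered continuation along paths of infinite length, or matrices $\bb$ which are everywhere degenerate. Proposition \ref{prop_quad} leaves aside singular quadrics, and families with a common subvariety of codimension two. It would also be of interest to use (\ref{kz}) to study wave breaking in $3+1$ dimensions, and to compare the outcome with \cite{MS11,SS16}.

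\end{document}
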